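\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem*{lem*}{Lemma}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Kc{\mathcal{K}}
\def\Lc{\mathcal{L}}
\def\Rc{\mathcal{R}}
\def\Sc{\mathcal{S}}
\def\Vc{\mathcal{V}}
\def\Hs{\mathsf{H}}
\def\ps{\mathsf{p}}
\def\ga{\gamma}
\def\la{\lambda}
\def\si{\sigma}
\def\sm{\setminus}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\vol{\mathrm{vol}}
\def\aff{\mathrm{aff}}
\def\Val{\mathrm{Val}}

\begin{document}

\title[Valuations and averages of jumps]
{Lattice invariant valuations and averages of jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Khovanski\u{\i}, Kiritchenko and Timorin described the simple $\Z^n$-invariant valuations
 on polytopes whose facets lie in a prescribed periodic family of rational hyperplanes.
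The generators are Hadwiger invariants, and the relations are reciprocity laws and period vanishing conditions.
We give a short elementary proof of their theorem.
It is a single induction on the dimension, based on the following fact:
 a piecewise constant function on a torus is determined by its mean and its jumps,
 and the global obstruction to prescribing the jumps depends only on their means.
\end{abstract}

\maketitle

\section{Historic overview}
\label{s:over}

\textbf{Hadwiger invariants} serve to decide whether one polytope can be dissected
 and reassembled into another by translations.
They are signed volumes of faces, attached to flags of subspaces.
That they settle the question was shown by Hadwiger and Glur \cite{HG51} in the plane,
 and by Jessen and Thorup \cite{JT78} and Sah \cite{Sah79} in all dimensions.
Dupont \cite{Dup82,Dup01} interpreted the subject through the homology of flag complexes,
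 and Kusejko and Parapatits \cite{KP16} treated it by means of valuations.

\textbf{Lattice translations} give more invariants, since a flag now matters up to integer shifts only.
For rational and integer polytopes, see McMullen \cite{McM78} and Morelli \cite{Mor93}.
For arbitrary polytopes, Lev and Liu \cite{LL19} proved that the corresponding invariants,
 introduced in \cite{GL15}, are complete.

\textbf{Prescribed families of hyperplanes} were brought into this theory by
 Khovanski\u{\i}, Kiritchenko and Timorin \cite{KKT26a},
 who connected it with the work of Varchenko and Gelfand \cite{VG87} on arrangements.
Their main theorem gives both generators and relations for the simple lattice invariant valuations.
Their proof, the only one we know in this generality, goes through several cochain complexes on
 dual cell decompositions.
It computes the quotients of a degree filtration by repeated integration,
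 with a cohomological correction after each step.
Dilations are used to separate the ranks, and a compactness argument handles infinite sums.
The sequel \cite{KKT26b} treats polynomial valuations in the plane.
Piecewise constant functions on toric arrangements also appear in \cite{FH26},
 in connection with lattice point counting.

\section{Introduction and statement of results}
\label{s:intro}
Our aim is a direct proof of the main theorem of \cite[\S 2.10]{KKT26a}.
None of the results mentioned above is used in it.

\subsection{Valuations}
Let $\hat\Ac$ be a set of affine hyperplanes in $\R^n$ defined over $\Q$.
Assume that $\hat\Ac$ is stable under translations by $\Z^n$ and that some $n$ of its members meet in exactly one point.
The number of $\Z^n$-orbits in $\hat\Ac$ may be infinite.
An \emph{$\hat\Ac$-polytope} is a bounded intersection of finitely many closed half-spaces with boundaries in $\hat\Ac$.
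Denote by $\Val$ the space of \emph{simple $\Z^n$-invariant valuations}.
These are the $\Q$-valued functions $\mu$ on $\hat\Ac$-polytopes that vanish in dimensions below $n$,
 are invariant under $\Z^n$, and satisfy
 $\mu(P\cup Q)+\mu(P\cap Q)=\mu(P)+\mu(Q)$ whenever $P$, $Q$ and $P\cup Q$ are $\hat\Ac$-polytopes.

\subsection{Flags in the torus}
\label{ss:flags}
Let $\ps:\R^n\to\T^n=\R^n/\Z^n$ be the projection, and put $\Ac:=\{\ps(H)\mid H\in\hat\Ac\}$.
The \emph{flats} are $\T^n$ and the components of intersections of members of $\Ac$.
A flat $L$ is a translated subtorus.
It carries a translation invariant measure $\vol_L$ of total mass one,
 which we also lift to the affine subspaces covering $L$.
If $M\subset L$ are flats whose dimensions differ by one,
 call $M$ a \emph{hyperplane of $L$} and write $M\lessdot L$.
A \emph{flag of rank $k$ on $L$} is a sequence
$$
\Lc=(L^0,\dots,L^k),\qquad L^0=L,\quad L^{i+1}\lessdot L^i.
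$$
Let $\Lambda(L)$ be the set of flags on $L$ of all ranks $k\ge 0$, and put $\Lambda:=\Lambda(\T^n)$.

Coorient every flat in $\T^n$ once and for all, so that we may speak of its positive transverse frames.
For $\T^n$ itself, the empty frame is positive.
If $M\lessdot L$, then a vector $u$ tangent to $L$ points to the \emph{positive side} of $M$ in $L$
 when $u$ followed by a positive frame of $L$ is a positive frame of $M$.

\subsection{Hadwiger invariants}
\label{ss:had}
For $\Lc=(L^0,\dots,L^k)\in\Lambda$ and an $\hat\Ac$-polytope $P$, put
$$
\Upsilon_\Lc(P):=\sum \pm\,\vol_{L^k}(F^k).
$$
The sum runs over the chains of faces $P=F^0\supset\dots\supset F^k$ with $\ps(\aff\, F^i)=L^i$ for all $i$;
 in particular, it is empty if $\dim P<n$.
To fix the sign, let $v_i$ point from $F^{i+1}$ into the relative interior of $F^i$,
 and take plus if $(v_{k-1},\dots,v_0)$ is a positive frame of $L^k$.
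Equivalently, the sign is $\varepsilon_0\cdots\varepsilon_{k-1}$,
 where $\varepsilon_i=\pm1$ records whether $v_i$ points to the positive side of $L^{i+1}$ in $L^i$.

These are the \emph{Hadwiger invariants} of \cite[\S\S 2.7, 3.9]{KKT26a}.
There, each flag is listed with both coorientations of $L^k$, which give opposite invariants;
 we keep one of the two.

\subsection{Relations}
\label{ss:rels}
Fix all terms of a flag of rank $k$ except the $m$th, where $0<m<k$.
The corresponding \emph{reciprocity law} is
\begin{equation}
\label{eq:R}\tag{R}
\sum_{M:\ L^{m+1}\lessdot M\lessdot L^{m-1}}\Upsilon_{(L^0,\dots,L^{m-1},M,L^{m+1},\dots,L^k)}=0.
\end{equation}
A flag $(L^0,\dots,L^k)$ and an oriented closed curve $\ga$ in $L^k$ give the \emph{period vanishing condition}
\begin{equation}
\label{eq:P}\tag{P}
\sum_{M\lessdot L^k}(\ga\cdot M)\,\Upsilon_{(L^0,\dots,L^k,M)}=0.
\end{equation}
Here, $\ga\cdot M$ is the intersection index in $L^k$, a crossing towards the positive side being counted as $+1$.
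The validity of \eqref{eq:R} and \eqref{eq:P} will come out of the proof.

Condition \eqref{eq:P} is linear in the class of $\ga$ in $\Hs_1(L^k;\Z)$,
 which is the lattice of integer vectors parallel to $L^k$.
So it is enough to let $\ga$ run through a basis of this lattice, represented by simple closed geodesics.
Let $J$ be the resulting list of relations \eqref{eq:R} and \eqref{eq:P},
 and write the relation $j\in J$ as $\sum_\Lc r_j(\Lc)\Upsilon_\Lc=0$.
A given flag occurs in finitely many of these relations,
 and a given polytope has finitely many chains of faces.
Hence all infinite sums in the next statement are pointwise finite.

\subsection{Main theorem}
\label{ss:main}

\begin{thm*}[Khovanski\u{\i}--Kiritchenko--Timorin]
The space $\Val$ consists precisely of the sums $\sum_{\Lc\in\Lambda}c(\Lc)\Upsilon_\Lc$, where $c:\Lambda\to\Q$ is arbitrary.
Such a sum vanishes if and only if $c=\sum_{j\in J}a_jr_j$ for some rational numbers $a_j$.
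\end{thm*}

\subsection{The method}
From \cite{KKT26a} we take the language of functions on the torus and their jumps,
 the expression of $\Upsilon_\Lc$ as the mean of an iterated jump,
 and the idea of integrating jumps along paths.
Passing from a polytope to its facets by induction is traditional in the subject.
The averaging in \ref{ss:integr} is a discrete form of the classical fact that a closed form on a torus
 is cohomologous to its average.

The new point is to treat all ranks together and to use the Hadwiger invariants themselves
 as the constants of integration.
The obstruction to the next integration is then exactly the left-hand side of \eqref{eq:P},
 so nothing has to be corrected.
This removes the filtration, the cell complexes and the dilations from the proof.
Averaging uses the translations of the torus, and we make no claim about the results of \cite{KKT26a}
 on general topological arrangements.

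\subsection{Organization of the paper}
Section \ref{s:cc} translates valuations into functionals on piecewise constant functions.
Section \ref{s:int} determines which families of jumps can occur.
The induction and its dualization occupy Section \ref{s:proof}.

\section{Convex chains}
\label{s:cc}

\subsection{Dimension one}
A step function on a circle is determined by its mean and its jumps.
The mean is arbitrary, and the only constraint on the jumps is that they add up to zero.
Dualized, this is the main theorem for $n=1$.
In higher dimensions, the jumps are themselves step functions on smaller tori, and we repeat the description.

\subsection{Means and jumps}
\label{ss:jumps}
A \emph{convex chain} on a flat $L$ is a $\Q$-valued function that is defined and locally constant
 off finitely many hyperplanes of $L$.
Chains that agree almost everywhere are identified.
They form a vector space $\Vc(L)$, equal to $\Q$ if $L$ is a point.
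The \emph{mean} $\int_L f$ of $f\in\Vc(L)$ with respect to $\vol_L$ is rational,
 because rational polytopes have rational volumes.

For $M\lessdot L$, the \emph{jump} $D_Mf\in\Vc(M)$ is the limit of $f$ from the positive side of $M$
 minus its limit from the negative side.
Only finitely many jumps of $f$ are nonzero.
Writing $\Q[\Omega]$ for the space of finitely supported functions $\Omega\to\Q$, we thus get a linear map
$$
\Upsilon:\Vc(L)\to\Q[\Lambda(L)],\qquad
(\Upsilon f)(L^0,\dots,L^k):=\int_{L^k}D_{L^k}\cdots D_{L^1}f .
$$

\subsection{Valuations as functionals}
\label{ss:func}
Put $\Vc:=\Vc(\T^n)$.
For an $\hat\Ac$-polytope $F$, let $\chi_F(x)$ be the number of points of $F$ in $\ps^{-1}(x)$.
The first claim below is a standard extension property, cf.\ \cite{Gro78};
 we include its proof.

\begin{lem*}
The formula $\mu(P)=\la(\chi_P)$ defines an isomorphism $\la\mapsto\mu$ from $\Vc^*$ onto $\Val$.
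Moreover, $\Upsilon_\Lc(P)=(\Upsilon\chi_P)(\Lc)$.
\end{lem*}

\begin{proof}
The map $P\mapsto\chi_P\in\Vc$ is additive, $\Z^n$-invariant, and zero for $\dim P<n$.
So every $\la$ gives an element of $\Val$.

Conversely, take $\mu\in\Val$.
Let $\Bc\subset\Ac$ be finite and contain the images of $n$ hyperplanes meeting in one point.
The lifts of its members form a locally finite family $\hat\Bc$ that cuts $\R^n$ into bounded regions.
The functions $\chi_C$, with one closed region $C$ taken from each $\Z^n$-orbit,
 are the indicators of the components of $\T^n\sm\bigcup\Bc$.
They form a basis of the space $\Vc_\Bc$ of chains that are locally constant off $\bigcup\Bc$.
Define $\la$ on $\Vc_\Bc$ by $\la(\chi_C):=\mu(C)$.
Since $\mu$ is simple, it is additive under cuts by hyperplanes of $\hat\Bc$.
Therefore $\la(\chi_P)=\mu(P)$ for every $\hat\Bc$-polytope $P$.
This property characterizes $\la$ on $\Vc_\Bc$, so the definitions agree as $\Bc$ grows.
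They give a unique functional on $\Vc=\bigcup_\Bc\Vc_\Bc$ that corresponds to $\mu$.

For the last claim, let $F$ be a face of $P$, and regard $\chi_F$ as a chain on $L=\ps(\aff\,F)$.
Then $\int_L\chi_F=\vol_L(F)$ and $D_M\chi_F=\sum\pm\chi_G$.
This sum runs over the facets $G$ of $F$ with $\ps(\aff\,G)=M$,
 and the sign is plus when $F$ lies on the positive side of $G$.
Iterating gives the formula of \ref{ss:had}.
\end{proof}

\section{Integration}
\label{s:int}

\subsection{Prescribing the jumps}
\label{ss:integr}
The following lemma contains all the geometry that is needed.

\begin{lem*}
Let $L$ be a flat of positive dimension, and let $(g_M)\in\bigoplus_{M\lessdot L}\Vc(M)$.
There is $f\in\Vc(L)$ with $D_Mf=g_M$ for all $M$ if and only if
\begin{enumerate}
\item[(a)] $\sum_{M:\,K\lessdot M\lessdot L}D_Kg_M=0$ for every flat $K$ of codimension two in $L$, and
\item[(b)] $\sum_{M\lessdot L}(\ga\cdot M)\int_Mg_M=0$ for every $\ga\in\Hs_1(L;\Z)$.
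\end{enumerate}
Such an $f$ is unique up to an additive constant.
\end{lem*}

\begin{proof}
Let $\Sc$ be the finite set of those $M$ for which $g_M\ne0$.
Let $Z$ be a finite union of flats of codimension two in $L$ that contains the pairwise intersections
 of members of $\Sc$ and all discontinuities of the $g_M$.
Call a piecewise linear path $\si$ in $L$ \emph{generic} if it avoids $Z$
 and meets the members of $\Sc$ only in transverse crossings, away from its ends.
For such a path, put
$$
I(\si):=\sum\pm g_M(y),
$$
 with one term for each crossing of some $M\in\Sc$ at a point $y$, and with the sign of that crossing.

If $f$ exists, then $I(\si)$ is the increment of $f$ along $\si$, after a small perturbation of $\si$ if necessary.
This gives uniqueness and shows that $I$ vanishes on loops.
Conversely, if $I$ vanishes on all generic loops, then the value of $I$ on a path from a base point to $x$
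 defines a chain $f(x)$ with the required jumps.
It remains to evaluate $I$ on loops.

\smallskip
\emph{Small loops.}
Let $K$ have codimension two in $L$, and let $\si$ be a small loop around $K$ at a general point $y\in K$.
Orient the normal plane of $K$ in $L$ by the pairs $(w,u)$ that, followed by a positive frame of $L$,
 give a positive frame of $K$, and let $\si$ run counterclockwise.
Suppose that $K\lessdot M\lessdot L$.
If $w$ points to the positive side of $K$ in $M$, and $u$ to the positive side of $M$ in $L$,
 then $(w,u)$ is such a pair.
So $\si$ crosses the positive half of $M$ positively and the negative half negatively, whence
\begin{equation}
\label{eq:small}
I(\si)=\sum_{M:\,K\lessdot M\lessdot L}(D_Kg_M)(y).
\end{equation}
A homotopy of loops in general position passes through $Z$ finitely many times, and only at general points.
Each passage changes $I$ by a quantity \eqref{eq:small}, up to sign.
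At other times $I$ does not change, since crossings either slide within $M\sm Z$
 or appear and disappear in cancelling pairs.
Thus, under (a), the value $I(\si)$ depends only on the free homotopy class of the loop $\si$.

\smallskip
\emph{Straight loops.}
View $\ga\in\Hs_1(L;\Z)$ as an integer vector parallel to $L$.
The loop $\si_x(t):=x+t\ga$, where $t\in\R/\Z$, is generic for almost all $x\in L$.
We claim that
\begin{equation}
\label{eq:aver}
\int_L I(\si_x)\,d\vol_L(x)=\sum_{M\lessdot L}(\ga\cdot M)\int_Mg_M .
\end{equation}
Fix $M\in\Sc$.
If $\ga\cdot M=0$, then $\ga$ is parallel to $M$, and a generic $\si_x$ misses $M$.
Otherwise, each $\si_x$ crosses $M$ exactly $|\ga\cdot M|$ times, always with the sign of $\ga\cdot M$.
The number of crossings in a set $U\subset M$, averaged over $x$, is a measure on $M$ of total mass $|\ga\cdot M|$.
It is translation invariant, because shifting $x$ parallel to $M$ shifts the crossings by the same vector.
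Hence it equals $|\ga\cdot M|\,\vol_M$, and \eqref{eq:aver} follows.

\smallskip
If $I$ vanishes on all generic loops, then \eqref{eq:small} gives (a) and \eqref{eq:aver} gives (b).
Conversely, assume (a) and (b).
A loop $\si$ of class $\ga$ in the torus $L$ is freely homotopic to every $\si_x$.
So $I(\si)=I(\si_x)$ for almost all $x$, and $I(\si)=0$ by \eqref{eq:aver}.
\end{proof}

\section{Proof of the main theorem}
\label{s:proof}

\subsection{A description of $\Vc(L)$}
\label{ss:desc}
For a flat $L$, let $\Rc(L)$ be the space of those $\xi\in\Q[\Lambda(L)]$ that satisfy
 \eqref{eq:R} and \eqref{eq:P}, read with $L^0=L$ and with $\xi(\Lc)$ in place of $\Upsilon_\Lc$.

\begin{thm*}
For every flat $L$, the map $\Upsilon$ is an isomorphism from $\Vc(L)$ onto $\Rc(L)$.
\end{thm*}

\begin{proof}
We use induction on $\dim L$.
For a point, $\Upsilon$ is the identity map of $\Q$.
Let $\dim L>0$.
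A flag on $L$ is either $(L)$, or $L$ followed by a flag on some $M\lessdot L$.
So an element $\xi\in\Q[\Lambda(L)]$ amounts to a number $\xi(L)$ and a family of functions
 $\xi_M\in\Q[\Lambda(M)]$, almost all zero.
In these terms, $\xi=\Upsilon f$ means that
$$
\xi(L)=\int_Lf,\qquad \xi_M=\Upsilon(D_Mf)\quad\text{for all }M\lessdot L.
$$

Sort the equations of $\Rc(L)$ into three groups.
The first consists of those in which the term $L^1$ is fixed.
They say that $\xi_M\in\Rc(M)$ for all $M$.
By induction, they hold if and only if $\xi_M=\Upsilon g_M$ for a family
 $(g_M)\in\bigoplus_M\Vc(M)$, and this family is unique.
Suppose that this is the case.

The second group consists of the laws \eqref{eq:R} with $m=1$.
For each $K$ of codimension two in $L$ and each flag $\Kc$ on $K$, they require the vanishing of
$$
\sum_{M:\,K\lessdot M\lessdot L}\xi(L,M,\Kc)=
\Upsilon\Bigl(\sum_{M:\,K\lessdot M\lessdot L}D_Kg_M\Bigr)(\Kc).
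$$
By induction, $\Upsilon$ is injective on $\Vc(K)$, so this is condition (a) of \ref{ss:integr}.

The third group consists of the conditions \eqref{eq:P} with $k=0$.
Since $\xi(L,M)=\int_Mg_M$, this is condition (b).

By \ref{ss:integr}, therefore, $\xi\in\Rc(L)$ if and only if there is $f\in\Vc(L)$ with
 $\xi_M=\Upsilon(D_Mf)$ for all $M$.
This $f$ is unique up to a constant, and exactly one choice of the constant gives it the mean $\xi(L)$.
\end{proof}

\subsection{Dualization}
Since each flag occurs in finitely many relations from $J$, the formula
 $(\rho\xi)(j):=\sum_\Lc r_j(\Lc)\xi(\Lc)$ defines a linear map $\rho:\Q[\Lambda]\to\Q[J]$.
Its kernel is $\Rc(\T^n)$, so by \ref{ss:desc} the sequence
$$
0\longrightarrow\Vc\overset{\Upsilon}{\longrightarrow}\Q[\Lambda]\overset{\rho}{\longrightarrow}\Q[J]
$$
 is exact.
Taking duals of vector spaces preserves exactness, and the dual of $\Q[\Omega]$ is the space $\Q^\Omega$
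 of all functions on $\Omega$.
With \ref{ss:func}, we obtain the exact sequence
$$
\Q^J\longrightarrow\Q^\Lambda\longrightarrow\Val\longrightarrow0,
$$
 whose maps are $(a_j)\mapsto\sum_ja_jr_j$ and $c\mapsto\sum_\Lc c(\Lc)\Upsilon_\Lc$.
This is the theorem stated in \ref{ss:main}.\qed

\subsection{Ranks and the degree filtration}
Two intermediate results of \cite{KKT26a} now follow as consequences.
Each $r_j$ is supported on flags of a single rank.
Hence the rank $k$ part of any relation between Hadwiger invariants is again a relation,
 which is \cite[\S 3.11]{KKT26a}.

For the same reason, $\Rc(\T^n)=\Rc_0\oplus\dots\oplus\Rc_n$, where $\Rc_k$ is the part supported in rank $k$.
Let $\Vc_{\le k}$ consist of the chains all of whose $(k+1)$-fold jumps vanish, and put $\Vc_{\le -1}:=0$.
Since $\Upsilon$ is injective on the flats of codimension $k+1$,
 a chain $f$ lies in $\Vc_{\le k}$ if and only if $\Upsilon f\in\Rc_0\oplus\dots\oplus\Rc_k$.
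The $k$-fold jumps of such a chain are constant, hence equal to their means.
They therefore identify $\Vc_{\le k}/\Vc_{\le k-1}$ with $\Rc_k$, which is \cite[\S 3.8]{KKT26a}.

\end{document}
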